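\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetry breaking for sublinear-type problems]{Symmetry breaking of least energy nodal solutions for sublinear-type Dirichlet problems in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\Delta u=f(u)$ in the unit ball of $\R^N$ with zero boundary values, where $f$ is odd and $f(s)/s$ is decreasing for $s>0$. We ask whether least energy nodal solutions are odd with respect to a hyperplane, as second eigenfunctions are. The answer depends on the dimension. For every $N\geq5$ we give explicit nonlinearities, equal to an Allen-Cahn nonlinearity outside a small neighborhood of the origin, for which no least energy nodal solution is odd. For $N=2$ this cannot happen: under a one-sided Lipschitz condition, satisfied by all $C^1$ nonlinearities and all sublinear powers, the least energy nodal solution is odd and unique up to rotations.
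\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\geq 2$, and let $\lambda_1<\lambda_2$ be its first two Dirichlet eigenvalues. This paper concerns the sign-changing (or nodal) solutions of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=f(u)&\text{in }B,\\
u=0&\text{on }\partial B,
\end{cases}
\end{equation}
where $f$ is odd and $f(s)/s$ decreases on $(0,\infty)$ from a value above $\lambda_2$ to a value below $\lambda_1$. The standard examples are the powers $|s|^{p-1}s$ with $0<p<1$, and the Allen-Cahn nonlinearities $\lambda(s-|s|^{p-1}s)$ with $p>1$, $\lambda>\lambda_2$. The energy
\[
I(u)=\frac12\int_B|\nabla u|^2-\int_BF(u),\qquad F(t)=\int_0^tf(s)\,ds,
\]
which may take the value $+\infty$, has exactly two minimizers $\pm w$ in $H^1_0(B)$. Let $c_{nod}$ be the least energy of a bounded nodal solution, and let
\[
c_{mp}=\inf\Big\{\sup_{t}I(\gamma(t)):\ \gamma\in C([0,1],H^1_0(B)),\ \gamma(0)=-w,\ \gamma(1)=w\Big\}.
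\]

Bonheure, Moreira dos Santos, Parini, Tavares and Weth \cite{BMPTW} proved that $c_{nod}$ is achieved. For $f\in C^1$ they showed that $c_{nod}=c_{mp}$, and that least energy nodal solutions are nonradial and foliated Schwarz symmetric. There is an obvious candidate for these solutions: the odd reflection $u_{odd}$ of the positive solution in the half-ball $B^+=B\cap\{x_1>0\}$. Its energy is
\[
c_{odd}=2\inf\{I(v):\ v\in H^1_0(B^+)\}\geq c_{nod}.
\]
In \cite[Section 7]{BMPTW} this candidate is shown to be the right one, in every dimension, for the Allen-Cahn equation with $\lambda$ close to $\lambda_2$. The monotonicity of $f(s)/s$ forces positive solutions to be unique, and hence symmetric. So one might expect that $c_{nod}=c_{odd}$ in general.

Our main result, Theorem \ref{thm:breaking}, shows that this is false \emph{in every dimension $N\geq5$}. We prove that $c_{nod}<c_{odd}$ for
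\[
f(s)=\lambda(s-|s|^{p-1}s)+\eps^{-2}\,b(s/\delta)\,s,
\]
where $b$ is a bump function, $\lambda$ is slightly smaller than $\lambda_2$, and $\eps,\delta$ are small. No isometry then exchanges the positive and negative parts of a least energy nodal solution. In particular, such solutions are not unique up to isometries, and the symmetry theorem of \cite{BMPTW} cannot be improved to oddness under its hypotheses.

The mechanism is geometric. The last term of $f$ charges the nodal set by its area. The other terms make the energy drop as soon as one nodal domain has first eigenvalue below $\lambda$. So it suffices to find a subdomain of $B$ which has a smaller first eigenvalue than $B^+$, and which can be grown from the empty set through interfaces of smaller area than the equatorial section. We obtain it by pushing the rim of the section into $B^+$ and its center in the opposite direction. The dimension enters through an inequality for Bessel functions, Lemma \ref{lem:bessel}.

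Some restriction on the dimension is necessary. In Theorem \ref{thm:disc} we prove that in the disc $u_{odd}$ is, up to rotations, the only nonradial foliated Schwarz symmetric solution, and therefore the only least energy nodal solution. No parameter has to be small or large. To cover the sublinear powers, we first extend the symmetry theorem of \cite{BMPTW} to nonlinearities which are not of class $C^1$ (Theorem \ref{thm:fss}). We do not decide the cases $N=3,4$, nor the two standard examples for $N\geq3$.

We close with some related work, most of which concerns superlinear equations. For these, foliated Schwarz symmetry and nonradiality are due to Bartsch, Weth and Willem \cite{BWW} and to Aftalion and Pacella \cite{AP}. For the Lane-Emden equation, oddness is known for exponents close to $1$ \cite{BBGV,GT}, and in the disc for large exponents \cite{CLZ}. The result closest to Theorem \ref{thm:breaking} is that of Pistoia, Rago and Vaira \cite{PRV} on the Brezis-Nirenberg problem with a small linear term: oddness fails for $6\leq N\leq25$ and holds for $N\geq 26$. It rests on concentration at two points, a different mechanism from ours. Foliated Schwarz symmetry for a sublinear Fu\v c\'ik problem is proved in \cite{ACP}.

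\section{Bounded solutions and comparison principles}

We assume throughout that
\begin{itemize}
\item[(A1)] $f$ is continuous and odd;
\item[(A2)] $f(s)/s$ is strictly decreasing for $s>0$;
\item[(A3')] $\lim_{s\to0}f(s)/s>\lambda_2$;
\item[(A4)] $\lim_{s\to\infty}f(s)/s<\lambda_1$;
\item[(A5)] on each bounded interval, $f(s)+\kappa s$ is nondecreasing for some $\kappa>0$.
\end{itemize}
The first four conditions are those of \cite{BMPTW}. The last one holds for $f\in C^1$ and for the sublinear powers. By a solution we always mean a bounded one, so solutions belong to $W^{2,q}(B)\cap C^1(\overline B)$ for all $q<\infty$. We use the following facts.

\begin{theorem}[{\cite[Sections 2 and 4]{BMPTW}}]\label{thm:known}
Problem \eqref{eq:main} has a unique positive solution $w$, and $\pm w$ are the global minimizers of $I$. Every solution satisfies $|u|\leq w$, and either changes sign or belongs to $\{0,\pm w\}$. The level $c_{nod}$ is achieved, and $I(w)<c_{nod}\leq c_{mp}<0$.
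\end{theorem}

By uniqueness $w$ is radial, hence of class $C^2$. Put $M=\max w$. At a maximum point we get $f(M)\geq0$, so $f>0$ on $(0,M)$ by (A2). Fix $\kappa$ as in (A5) for the interval $[-M,M]$. Then
\begin{equation}\label{eq:lip}
-\kappa\leq\frac{f(t)-f(s)}{t-s}\leq\frac{f(s)}s\qquad\text{for }0<s<t\leq M.
\end{equation}
If two solutions satisfy $u\geq v$ in a connected open set, then $(-\Delta+\kappa)(u-v)\geq0$ there. So either $u\equiv v$ in this set, or $u>v$ and Hopf's lemma applies to $u-v$. We call this \emph{strong comparison}. We also need a local form of the argument of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{lem:BO}
Let $u,v$ solve \eqref{eq:main}. Let $\Omega\subset B$ be open, with $u>v>0$ in $\Omega$ and $u=v$ on $\partial\Omega$. Then $\Omega=\varnothing$.
\end{lemma}

\begin{proof}
For $\eta>0$ put $u_\eta=u+\eta$ and $v_\eta=v+\eta$. Test the two equations in $\Omega$ with $(u_\eta^2-v_\eta^2)/u_\eta$ and $(u_\eta^2-v_\eta^2)/v_\eta$ respectively, and subtract:
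\[
\int_\Omega\Big(\frac{f(u)}{u_\eta}-\frac{f(v)}{v_\eta}\Big)(u_\eta^2-v_\eta^2)=\int_\Omega(u_\eta^2+v_\eta^2)\,|\nabla\log u_\eta-\nabla\log v_\eta|^2\geq0 .
\]
The integrand on the left is at most $f(u)u_\eta$. By Fatou's lemma,
\[
\int_\Omega\Big(\frac{f(u)}u-\frac{f(v)}v\Big)(u^2-v^2)\geq0,
\]
and (A2) gives the conclusion.
\end{proof}

The functional $I$ has a nonnegative minimizer $v$ in $H^1_0(B^+)$. It is nontrivial by (A3'), because $\lambda_1(B^+)=\lambda_2$. Since
\[
I(\min\{v,w\})=I(v)+I(w)-I(\max\{v,w\})\leq I(v),
\]
we may assume $v\leq w$. Its odd reflection is the solution $u_{odd}$. By Lemma \ref{lem:BO}, it is the only solution which is odd in $x_1$ and positive in $B^+$.

\section{Least energy nodal solutions and foliated Schwarz symmetry}

A function is \emph{foliated Schwarz symmetric} with respect to a unit vector $e$ if it depends only on $|x|$ and $x\cdot e$, and is nondecreasing in the second variable. For $f\in C^1$ the next result is contained in \cite[Section 6]{BMPTW}.

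\begin{theorem}\label{thm:fss}
We have $c_{nod}=c_{mp}$, and every least energy nodal solution is nonradial and foliated Schwarz symmetric.
\end{theorem}

We follow the scheme of \cite{BMPTW}, with a monotone iteration in place of the gradient flow. Let $\|v\|^2=\int_B(|\nabla v|^2+\kappa v^2)$ and
\begin{gather*}
X=\{v\in H^1_0(B):|v|\leq w\},\qquad S=\{v\in X:I(v)<c_{nod}\},\\
K(v)=(-\Delta+\kappa)^{-1}(f(v)+\kappa v).
\end{gather*}
The set $S$ is relatively open in the convex set $X$. Since $c_{nod}\leq c_{mp}$,
\begin{equation}\label{eq:nopath}
\text{no path in $S$ joins $-w$ to $w$.}
\end{equation}
The map $K:X\to X$ preserves order, has relatively compact range, and is continuous from $L^2$ to $H^1_0$. Its fixed points are the solutions. The convexity of $F(s)+\kappa s^2/2$ on $[-M,M]$ gives
\begin{equation}\label{eq:descent}
I\big(v+t(K(v)-v)\big)\leq I(v)-\Big(t-\frac{t^2}2\Big)\|K(v)-v\|^2\qquad(v\in X,\ 0\leq t\leq1).
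\end{equation}
In the rest of this section $u$ is a least energy nodal solution. By strong comparison, $|u|<w$ in $B$.

\begin{lemma}\label{lem:join}
If $v\in S$ and $v\geq u$, then a path in $S$ joins $v$ to $w$. If $v\in S$ and $v\leq u$, then a path in $S$ joins $v$ to $-w$.
\end{lemma}

\begin{proof}
Let $v\geq u$ and $v_n=K^n(v)$. By \eqref{eq:descent}, the polygon with vertices $v_n$ lies in $S$, and $\|v_{n+1}-v_n\|\to0$. A subsequence converges to a solution $z\geq u$ with $I(z)<c_{nod}$. By Theorem \ref{thm:known}, $z=w$. Hence the segment from some $v_n$ to $w$ lies in $S$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{lem:nonradial}
The function $u$ is not radial.
\end{lemma}

\begin{proof}
Suppose that $u=u(r)$, so that $u\in C^2(\overline B)$. We adapt the test functions of \cite{AP}.

\smallbreak
\noindent 1) The function $\mathcal E=u'^2/2+F(u)\geq 0$ satisfies $-2(N-1)\mathcal E/r\leq\mathcal E'\leq0$. Hence $\mathcal E>0$ on $[0,1]$. So the zeros of $u$ are simple, and $u''\neq0$ wherever $u'=0$. In particular $u'$ has finitely many zeros. By \eqref{eq:lip} and (A5), $f$ is absolutely continuous on $[-M,M]$ and locally Lipschitz away from $0$. Therefore $V=f'(u)$ is defined a.e., is integrable, and satisfies $V\geq-\kappa$.

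Let $\psi$ be Lipschitz with compact support in $B$. For small $t$ we have $u+t\psi\in X$, and $t^{-2}\big(F(u+t\psi)-F(u)-tf(u)\psi\big)\geq-\kappa\psi^2/2$. Fatou's lemma gives
\begin{equation}\label{eq:second}
\limsup_{t\to0}\frac{I(u+t\psi)-I(u)}{t^2}\leq\frac12Q(\psi,\psi),\qquad Q(\psi,\eta)=\int_B(\nabla\psi\cdot\nabla\eta-V\psi\eta).
\end{equation}

\noindent 2) Since $u$ changes sign and $u(1)=0$, the function $u'$ has a first zero $r_0\in(0,1)$. Let $\varphi=|\partial_1u|$ in $\Omega=\{|x|<r_0,\ x_1>0\}$, and $\varphi=0$ elsewhere. Then $-\Delta\varphi=V\varphi$ in $\Omega$ and $\varphi=0$ on $\partial\Omega$, so $Q(\varphi,\varphi)=0$. Let $\eta\geq0$ be a smooth bump supported near $r_0e_1$ and positive at this point. Then $Q(\varphi,\eta)=\int_{\partial\Omega}\eta\,\partial_\nu\varphi<0$, because $u''(r_0)\neq0$. Adding a small multiple of $\eta$ to $\varphi$, we get $\psi_1\geq0$, supported in $\{x_1\geq0\}$, with $Q(\psi_1,\psi_1)<0$.

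Let $\psi_2$ be the mirror image of $\psi_1$ across $\{x_1=0\}$, and let $h(t)=I(u+t\psi_1)-I(u)$. By \eqref{eq:second}, $h(t)<0$ for small $t\neq0$. Moreover
\[
I(u+s\psi_1+t\psi_2)=c_{nod}+h(s)+h(t).
\]
So a small circle $s^2+t^2=t_0^2$ gives a path in $S$ from $u-t_0\psi_1$ to $u+t_0\psi_1$. By Lemma \ref{lem:join}, this contradicts \eqref{eq:nopath}.
\end{proof}

\begin{lemma}\label{lem:twosides}
There are $v_n^\pm\in S$ such that $v_n^-\leq u\leq v_n^+$ and $v_n^\pm\to u$ in $H^1_0(B)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nonradial}, some one-parameter group $(O_s)$ of rotations does not leave $u$ invariant. Put $v_t=\max_{0\leq s\leq t}u\circ O_s\in X$. Each $v_t$ is Lipschitz, and is a uniform limit of maxima of finitely many solutions. So it is a weak subsolution. Also $0\leq d:=v_{t+h}-v_t\leq Ch$ for $h>0$. Hence
\[
I(v_{t+h})-I(v_t)\leq\int_B\big(f(v_{t+h})\,d-F(v_{t+h})+F(v_t)\big)=o(h),
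\]
uniformly in $t$. Summing over fine partitions gives $I(v_t)\leq I(u)$.

For $t>0$, $v_t$ is not a solution. Indeed, $v_t\geq u$ with equality at a maximum point of $u$, so strong comparison would give $v_t\equiv u$. Then $u\circ O_s\leq u$ for $0\leq s\leq t$. Both sides have the same integral, so $u$ would be invariant under the group.

By \eqref{eq:descent}, $v_n^+=K(v_{1/n})$ has the required properties. We obtain $v_n^-$ by considering $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fss}]
Join $-w$ to $v_n^-$ and $v_n^+$ to $w$ in $S$, and insert the segment $[v_n^-,v_n^+]$. Letting $n\to\infty$ shows that $c_{mp}\leq c_{nod}$.

Let $H$ be an open half-space with $0\in\partial H$, and let $\sigma_H$ be the reflection across $\partial H$. The polarization $v_H$ equals $\max\{v,v\circ\sigma_H\}$ in $H$ and $\min\{v,v\circ\sigma_H\}$ outside $H$. The map $v\mapsto v_H$ is continuous on $X$, preserves $I$, and fixes $\pm w$.

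Suppose that $u_H$ is not a solution. By \eqref{eq:descent}, it has a convex neighborhood $U$ in $X$ with $K(U)\subset S$. For large $n$ the functions $z^\pm=(v_n^\pm)_H$ lie in $U\cap S$, and the polarized paths join them to $\pm w$ in $S$. The segments $[z^\pm,K(z^\pm)]$ and the curve $K([z^-,z^+])$ also lie in $S$. This contradicts \eqref{eq:nopath}.

So $u_H$ is a solution for every $H$. Choose a unit vector $e$ such that $u(e/2)=\max_{|x|=1/2}u$. If $e\in H$, then $u_H\geq u$ in $B\cap H$, with equality at $e/2$. Strong comparison gives $u\geq u\circ\sigma_H$ in $B\cap H$. Since this holds for all $H$ containing $e$, $u$ is foliated Schwarz symmetric with respect to $e$.
\end{proof}

\section{A nonlinearity for which $c_{nod}\neq c_{odd}$}

Fix $p>1$ and an even function $b\in C^\infty(\R)$ which is supported in $[-1,1]$, is nonincreasing on $[0,\infty)$, and satisfies $b(0)>0$. For $\lambda,\eps,\delta>0$ let
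\begin{equation}\label{eq:f}
f(s)=\lambda(s-|s|^{p-1}s)+\eps^{-2}\,b(s/\delta)\,s .
\end{equation}
This function is of class $C^1$, and is smooth if $p=3$. It satisfies all our assumptions as soon as $b(0)>\lambda_2\eps^2$.

\begin{theorem}\label{thm:breaking}
Let $N\geq5$. There is $\lambda_*\in(0,\lambda_2)$, depending only on $N$, with the following property. If $\lambda_*<\lambda<\lambda_2$, if $\eps$ is small enough, and if $\delta$ is small enough in terms of $\eps$, then the nonlinearity \eqref{eq:f} satisfies
\[
c_{nod}=c_{mp}<c_{odd}.
\]
Moreover, every least energy nodal solution $u$ satisfies $u\circ O\not\equiv-u$ for all $O\in O(N)$. In particular, $u$ is not odd with respect to any hyperplane, and the least energy nodal solutions form at least two $O(N)$-orbits.
\end{theorem}

We write $x=(x_1,y)$ with $y\in\R^{N-1}$. Let $B'$ be the unit ball of $\R^{N-1}$ and let $A=|B'|$, so that $|\partial B'|=(N-1)A$. Let $\nu=N/2$, and let $j=j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_\nu$. Then $\lambda_2=j^2$, and the first eigenfunction of $B^+$ is $x_1R(|x|)$, where
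\begin{equation}\label{eq:R}
R(r)=r^{-\nu}J_\nu(jr),\qquad R''+\frac{N+1}rR'+j^2R=0 .
\end{equation}

\subsection{An inequality for Bessel functions}

\begin{lemma}\label{lem:bessel}
If $N\geq5$, there are $\psi\in C_c^\infty(B')$ and $c>0$ such that
\begin{equation}\label{eq:psi}
\int_{B'}|\nabla\psi|^2\,dy<(N-1)A\,c^2,\qquad\int_{B'}(c-\psi)\,R(|y|)^2\,dy<0 .
\end{equation}
\end{lemma}

\begin{proof}
For a function $\psi$ of $\rho=|y|$ put
\[
\langle\psi\rangle=\frac{\int_0^1\psi R^2\rho^{N-2}\,d\rho}{\int_0^1R^2\rho^{N-2}\,d\rho},\qquad E(\psi)=\int_0^1\psi'^2\rho^{N-2}\,d\rho .
\]
It suffices to find a radial $\psi\in H^1_0(B')$ with
\begin{equation}\label{eq:goal}
\langle\psi\rangle>\sqrt{E(\psi)} .
\end{equation}
Indeed, we can then choose $c$ between these two numbers and approximate $\psi$.

\smallbreak
\noindent 1) \emph{A recurrence for the moments.} The function $Y(t)=J_\nu(je^{-t})$ solves $Y''+PY=0$ with $P=j^2e^{-2t}-\nu^2$. So $z=Y^2$ satisfies
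\[
z'''+4Pz'+2P'z=0,\qquad z(0)=z'(0)=0 .
\]
Moreover $z$ and its derivatives are $O(e^{-Nt})$ as $t\to\infty$. For $\beta<N$ let $Z_\beta=\int_0^\infty ze^{\beta t}\,dt$. Multiplying the equation by $e^{\beta t}$ and integrating by parts, we get
\[
\beta(N^2-\beta^2)Z_\beta=4(\beta-1)j^2Z_{\beta-2}+z''(0).
\]
The case $\beta=1$ reads $z''(0)=(N^2-1)Z_1$. Also $Z_\beta/Z_1=\langle\rho^{1-\beta}\rangle$. With $m_i=\langle\rho^{2i}\rangle$, the cases $\beta=3,-1,-3$ therefore give
\begin{gather}
\xi:=\langle\rho^{-2}\rangle-1=\frac{8(j^2-\nu^2)+26}{3(N^2-9)},\label{eq:xi}\\
m_2=\frac{N^2-1}{8j^2}(1+m_1),\qquad m_3=\frac{3(N^2-9)m_2+N^2-1}{16j^2}.\label{eq:m}
\end{gather}

\noindent 2) \emph{The case $N\geq8$.} Take $\psi=\rho^{-2k}-1$, where $k$ is real and $1\leq k<(N-3)/4$. Then $\psi\in H^1_0(B')$ and, using Jensen's inequality,
\[
E(\psi)=\frac{4k^2}{N-3-4k},\qquad\langle\psi\rangle\geq(1+\xi)^k-1 .
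\]
By \cite{QW}, $j>\nu+2^{-1/3}|a_1|\nu^{1/3}>\nu+1.85\,\nu^{1/3}$, where $a_1$ is the first zero of the Airy function. Hence
\begin{equation}\label{eq:QW}
j^2-\nu^2>3.7\,\nu^{4/3}+3.42\,\nu^{2/3}.
\end{equation}

If $N\geq28$, choose $k=(N-3)/8>2$, so that $E(\psi)=k$. By \eqref{eq:xi} and \eqref{eq:QW}, $\xi>\frac{7.4}3\nu^{-2/3}$, and so $\xi^3>60/N^2$. Therefore
\[
\langle\psi\rangle^2\geq\Big(k\xi+\frac{k(k-1)}2\xi^2\Big)^2\geq2k^2(k-1)\xi^3>k\,\frac{15(N-3)(N-11)}{8N^2}>k .
\]

If $8\leq N\leq27$, choose $k=1$. Then \eqref{eq:goal} reads $(N-7)\xi^2>4$. The right-hand side of \eqref{eq:QW} is convex for $\nu\geq1$, and its tangent at $\nu=8$ gives $j^2-\nu^2>11\nu-15.2$. Hence
\[
\xi>\frac{44N-96}{3(N^2-9)}>\frac{44}{3(N+3)} .
\]
The quadratic inequality $484(N-7)>9(N+3)^2$ holds for $N=11$ and $N=27$, hence for all $N$ in between. This settles $11\leq N\leq27$. For $N=8,9,10$ the tables in \cite{AS} give $j^2>57.5,\ 66.9,\ 76.9$ respectively. So $\xi>2.1,\ 1.8,\ 1.6$, which is enough.

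\smallbreak
\noindent 3) \emph{The cases $N=5,6,7$.} Put $s=\rho^2$ and $a=(N-1)/2$. The measure defining $\langle\cdot\rangle$ is proportional to $R^2s^{a-1}\,ds$. We use the product formula and Rayleigh's identity \cite[Chapter XV]{Watson}:
\[
R=R(0)\prod_{i\geq1}\Big(1-\frac{j^2s}{j_i^2}\Big),\qquad\sum_{i\geq1}\frac1{j_i^2}=\frac1{4(\nu+1)} .
\]
They imply, for $0<s<1$,
\[
-\frac2R\frac{dR}{ds}\geq\frac2{1-s}+T,\qquad T=\frac{j^2}{N+2}-2 .
\]
Since $\int_0^1\frac d{ds}\big(s^a(1-s)R^2\big)\,ds=0$, we deduce that
\[
a-(a+1)m_1\geq2m_1+T(m_1-m_2).
\]
With $\ell=(N^2-1)/(8j^2)$ and \eqref{eq:m}, this becomes
\begin{equation}\label{eq:m1}
m_1\leq\frac{a+T\ell}{a+3+T-T\ell}.
\end{equation}
Take $\psi=(1-s)+4(1-s)^3=5-13s+12s^2-4s^3$. Then
\begin{gather*}
E(\psi)=2\int_0^1\big(1+12(1-s)^2\big)^2s^a\,ds,\\
\langle\psi\rangle=5-13m_1+\Big(12-\frac{3(N^2-9)}{4j^2}\Big)\ell\,(1+m_1)-2\ell .
\end{gather*}
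The last expression decreases with $m_1$. Using \eqref{eq:m1} and the values of $j$ from \cite{AS}, we find
\[
\begin{array}{c|c|c|c|c}
N&j^2&m_1&\langle\psi\rangle&E(\psi)\\\hline
5&(33.2,\,33.3)&<0.301&>2.26&<5.01\\
6&(40.7,\,40.8)&<0.344&>1.96&<3.32\\
7&(48.8,\,48.9)&<0.381&>1.72&<2.33
\end{array}
\]
In each line \eqref{eq:goal} holds.
\end{proof}

\subsection{A competitor for the half-ball}

Let $\psi$ and $c$ be as in Lemma \ref{lem:bessel}, and let $\tau>0$ be small. We define a path $(h_t)_{0\leq t\leq1}$ of smooth functions on $\R^{N-1}$. It first runs through the constants from $h_0=2$ down to $\tau c$. It then runs through the functions $\tau(c-s\psi)$, $0\leq s\leq1$, ending at $h_1=\tau(c-\psi)$. Put
\[
\Omega_1=\{x\in B:\ x_1>h_1(y)\},\qquad\Sigma_t=\{y:\ |y|^2+h_t(y)^2\leq1\},\qquad a_t=\sqrt{1+|\nabla h_t|^2}.
\]

\begin{lemma}\label{lem:geometry}
If $\tau$ is small enough, then
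\[
A_*:=\sup_{0\leq t\leq1}\int_{\Sigma_t}a_t\,dy<A\qquad\text{and}\qquad\lambda_*:=\lambda_1(\Omega_1)<\lambda_2 .
\]
\end{lemma}

\begin{proof}
1) Since $\psi$ has compact support, for small $\tau$ each $\Sigma_t$ is empty or is a ball of radius at most $\sqrt{1-\tau^2c^2}$. Hence
\[
A_*\leq A(1-\tau^2c^2)^{\frac{N-1}2}+\frac{\tau^2}2\int_{B'}|\nabla\psi|^2 .
\]
For small $\tau$ this is less than $A$, by the first inequality in \eqref{eq:psi}.

\smallbreak
\noindent 2) Let $\phi=c-\psi$, $g=(x_1-\tau\phi(y))^+$ and $r=|x|$. The function $gR(r)$ belongs to $H^1_0(\Omega_1)$. By \eqref{eq:R}, $\Delta R+j^2R=-2R'/r$. Integration by parts then gives
\[
G(\tau):=\int_B\big(|\nabla(gR)|^2-\lambda_2g^2R^2\big)=\int_B\Big(R^2|\nabla g|^2+g^2\,\frac{(R^2)'}r\Big).
\]
We have $G(0)=0$. Since $|\nabla g|^2=1+O(\tau^2)$ in $\Omega_1$,
\[
G'(0)=-\int_{B'}\phi R^2\,dy-2\int_{B^+}\phi\,\partial_1(R^2)\,dx=\int_{B'}\phi R^2\,dy .
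\]
This is negative by the second inequality in \eqref{eq:psi}. So $G(\tau)<0$ for small $\tau>0$.
\end{proof}

\subsection{Comparison of the levels}

We fix $\tau$ as in Lemma \ref{lem:geometry}, and $\lambda\in(\lambda_*,\lambda_2)$. Define
\[
W(s)=\int_{|s|}^\infty t\,b(t)\,dt,\qquad\mathcal M_\eps(v)=\int_B\Big(\frac\eps2|\nabla v|^2+\frac1\eps W(v)\Big).
\]
Note that $0\leq W\leq W(0)$, and that $W(s)=0$ for $|s|\geq1$. Instead of $I$ we use the rescaled energy
\begin{align*}
J(v)&:=\frac\eps{\delta^2}I(\delta v)+\frac{W(0)|B|}\eps=J_0(v)+\frac{\eps\lambda\delta^{p-1}}{p+1}\int_B|v|^{p+1},\\
J_0(v)&:=\mathcal M_\eps(v)-\frac{\eps\lambda}2\int_Bv^2 .
\end{align*}
Finally, let
\[
\Phi(s)=\int_0^s\sqrt{2W},\qquad\sigma=\Phi(1),\qquad L=\sigma\,(|\partial B|+2A).
\]
The next two lemmas use the Modica-Mortola estimates for $\mathcal M_\eps$, see \cite{Modica}.

\begin{lemma}\label{lem:lower}
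We have $\ \liminf\limits_{\eps\to0}\ \inf\{J_0(v):\ v\in H^1_0(B)\text{ odd in }x_1\}\geq L$.
\end{lemma}

\begin{proof}
We may assume $v\geq0$ in $B^+$. There we write $v=v_1+v_2$, with $v_1=\min\{v,1\}$ and $v_2=(v-1)^+$, both in $H^1_0(B^+)$. Since $\lambda<\lambda_2$, we have $\lambda v^2\leq\lambda_2v_2^2+C$ with $C=C(\lambda,N)$. Also $\int|\nabla v_2|^2\geq\lambda_2\int v_2^2$. Therefore
\[
J_0(v)\geq2\int_{B^+}\Big(\frac\eps2|\nabla v_1|^2+\frac1\eps W(v_1)\Big)-C\eps\geq2\int_{B^+}|\nabla\Phi(v_1)|-C\eps .
\]
Consider a sequence along which $\eps\to0$ and $J_0(v)$ is bounded above. Then $\int_{B^+}W(v_1)\to0$. So $\Phi(v_1)$, extended by zero, converges to $\sigma\chi_{B^+}$ in $L^1(\R^N)$. The total variation is lower semicontinuous, and $B^+$ has perimeter $|\partial B|/2+A$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:upper}
There is $L_*<L$ with the following property. For every small $\eps$, some path in $H^1_0(B)$, bounded in $L^\infty(B)$, joins a nonpositive function to a nonnegative function within $\{J_0\leq L_*\}$.
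\end{lemma}

\begin{proof}
1) \emph{Growing the positive phase.} Let $\gamma\in C^1(\R)$ be odd and nondecreasing, with $\gamma=1$ on some half-line $[T_0,\infty)$. The number $\sigma'=\int_0^\infty(\gamma'^2/2+W(\gamma))$ can be made arbitrarily close to $\sigma$. By Lemma \ref{lem:geometry} we can thus fix $\gamma$ and $L_*$ with
\[
\sigma'(|\partial B|+2A_*)<L_*<L .
\]
Define
\[
\zeta(x)=\gamma\Big(\frac{1-|x|}\eps\Big),\qquad z_t(x)=\gamma\Big(\frac{x_1-h_t(y)}{\eps\,a_t(y)}\Big),\qquad v_t=\max\{-\zeta,\min\{\zeta,z_t\}\}.
\]
Then $t\mapsto v_t$ is a continuous path in $H^1_0(B)$, and $v_0=-\zeta\leq0$ for small $\eps$. At each point $v_t$ equals $\pm\zeta$ or $z_t$. Hence $\mathcal M_\eps(v_t)\leq\mathcal M_\eps(\zeta)+\mathcal M_\eps(z_t)$. In polar coordinates we see that $\mathcal M_\eps(\zeta)\leq\sigma'|\partial B|$.

The integrand of $\mathcal M_\eps(z_t)$ vanishes outside the layer $|x_1-h_t|\leq\eps T_0a_t$. In this layer $|\nabla((x_1-h_t)/a_t)|=1+O(\eps)$. The part of the layer inside $B$ projects into $\{y:|y|^2+h_t^2\leq1+C\eps\}$. By the explicit form of $h_t$, this set differs from $\Sigma_t$ by a set of measure $o(1)$, uniformly in $t$. Integrating first in $x_1$, we get $\mathcal M_\eps(z_t)\leq2\sigma'A_*+o(1)$. So, for small $\eps$,
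\[
J_0(v_t)\leq\mathcal M_\eps(v_t)\leq L_*\qquad(0\leq t\leq1).
\]

\noindent 2) \emph{Raising the positive part.} Since $\lambda>\lambda_1(\Omega_1)$, there is $0\leq\varphi\in C_c^\infty(\Omega_1)$ with
\[
\mu:=\frac12\int_B(\lambda\varphi^2-|\nabla\varphi|^2)>0 .
\]
For small $\eps$ we have $v_1=1$ on the support of $\varphi$. Thus $W(v_1+s\varphi)=W(v_1)$, $\nabla v_1\cdot\nabla\varphi=0$ and $(v_1+s\varphi)^2\geq s^2\varphi^2$ for $s\geq0$. Therefore
\[
J_0(v_1+s\varphi)\leq\mathcal M_\eps(v_1)-\eps\mu s^2\leq L_* .
\]
We let $s$ increase from $0$ to the value $s_*$ given by $\eps^2\mu s_*^2=W(0)|B|$.

\smallbreak
\noindent 3) \emph{Removing the negative part.} For $0\leq t\leq1$, the same computation gives
\[
J_0(v_1^+-tv_1^-+s_*\varphi)\leq\mathcal M_\eps(v_1)+\frac{W(0)|B|}\eps-\eps\mu s_*^2\leq L_* .
\]
Letting $t$ decrease from $1$ to $0$ completes the path.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:breaking}]
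Fix $L'\in(L_*,L)$. For small $\eps$, Lemma \ref{lem:lower} shows that the infimum of $J$ over odd functions exceeds $L'$, for every $\delta$. The path of Lemma \ref{lem:upper} is bounded in $L^\infty$ and does not depend on $\delta$. So $J\leq L'$ along it when $\delta$ is small.

It remains to extend this path to $\pm w/\delta$. If $0\leq z\in H^1_0(B)\cap L^\infty(B)$, then $t\mapsto\sqrt{(1-t)z^2+tw^2}$ is a continuous path in $H^1_0(B)$ from $z$ to $w$. The Dirichlet integral is convex along it, and $s\mapsto F(\sqrt s)$ is concave by (A2); compare \cite[Section 4]{BMPTW}. So $I\leq\max\{I(z),I(w)\}=I(z)$ on this path. We use this, and its analogue for $z\leq0$, at the two endpoints. We obtain a path from $-w/\delta$ to $w/\delta$ on which $J\leq L'$. Hence $c_{mp}<c_{odd}$, while $c_{nod}=c_{mp}$ by Theorem \ref{thm:fss}.

Let $u$ be a least energy nodal solution. By Theorem \ref{thm:fss} we may assume that it is nonradial and foliated Schwarz symmetric with respect to $e_1$. Then $\int_Bu(x)\,x\,dx$ is a positive multiple of $e_1$. If $u\circ O=-u$, this forces $Oe_1=-e_1$. Since $u$ depends only on $|x|$ and $x_1$, it is then odd in $x_1$. This gives $I(u)\geq c_{odd}$, a contradiction.
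\end{proof}

\begin{remark}
The dimension is used only in Lemma \ref{lem:bessel}. Numerical integration suggests that the supremum of $\langle\psi\rangle^2/E(\psi)$ is about $0.77$, $0.93$ and $1.1$ for $N=3,4,5$. So we do not expect this construction to work for $N\leq4$.
\end{remark}

\section{The case of the disc}

We return to a general nonlinearity $f$.

\begin{theorem}\label{thm:disc}
Let $N=2$. If a solution $u$ of \eqref{eq:main} is nonradial and foliated Schwarz symmetric with respect to $e_1$, then $u=u_{odd}$. In particular $c_{nod}=c_{mp}=c_{odd}$, and the least energy nodal solutions are exactly the rotations of $u_{odd}$.
\end{theorem}

The proof uses the sliding method of \cite{BN} in the angular variable; see \cite{Putter,Bobkov} for the use of rotations in related nodal problems. The way the Pohozaev identity is combined with a count of sign changes on the boundary is modeled on Lin's argument for second eigenfunctions \cite{Lin}.

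Let $u$ be as in the theorem, and put $\tilde u(x)=-u(-x_1,x_2)$. This function satisfies the same assumptions, so $u$ and $\tilde u$ may be exchanged. The functions
\[
U=\frac u{1-|x|},\qquad\tilde U=\frac{\tilde u}{1-|x|},\qquad D=U-\tilde U
\]
extend continuously to $\overline B$, with $U=-\partial_ru$ on $\partial B$. In polar coordinates $D(r,\theta)=U(r,\theta)+U(r,\pi-\theta)$. So $D$ is even in $x_1$ and in $x_2$.

\begin{lemma}\label{lem:strict}
For $0<r\leq1$, the functions $U(r,\cdot)$ and $\tilde U(r,\cdot)$ are strictly decreasing on $[0,\pi]$.
\end{lemma}

\begin{proof}
Let $0<\alpha<\pi$. Then $u(r,\alpha-t)\geq u(r,\alpha+t)$ for $0<t<\pi$. Suppose that equality holds identically. Since $u(r,\cdot)$ is even, it then has the period $\min\{2\alpha,2\pi-2\alpha\}\leq\pi$. Being monotone on $[0,\pi]$, it is constant, so $u$ is radial. This is excluded. Strong comparison in a half-disc now gives $U(r,\alpha-t)>U(r,\alpha+t)$, also for $r=1$.
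\end{proof}

\begin{lemma}\label{lem:vertical}
Every component of $\{x\in B:D\neq0\}$ meets $\{x_1=0\}$.
\end{lemma}

\begin{proof}
Otherwise we may assume that a component $\Omega$ lies in $\{x_1>0\}$, with $u>\tilde u$ in $\Omega$. By Lemma \ref{lem:BO}, $\tilde u\leq0$ at some point $(r,\theta_0)$ of $\Omega$. By symmetry we may assume $0\leq\theta_0<\pi/2$. Then $u(r,\pi-\theta_0)\geq0$. Lemma \ref{lem:strict} gives $u(r,\theta)+u(r,\pi-\theta)>0$ for $\theta_0\leq\theta\leq\pi/2$. So $(r,\pi/2)\in\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:horizontal}
No component of $\{x\in\overline B:D\neq0\}$ has its closure in $\{x_2>0\}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be such a component, say with $D>0$ in $\mathcal C$. For $(r,\theta)\in\mathcal C$, let $\theta'\in(\theta,\pi)$ be the first zero of $D(r,\cdot)$ after $\theta$. Then
\[
U(r,\theta)>\tilde U(r,\theta)>\tilde U(r,\theta')=U(r,\theta').
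\]
So there is a unique $\omega(r,\theta)\in(0,\theta'-\theta)$ with $U(r,\theta+\omega)=\tilde U(r,\theta)$. Extend $\omega$ by zero to the compact set $\overline{\mathcal C}$. By Lemma \ref{lem:strict} its graph is closed, so it is continuous. Let $t>0$ be its maximum.

Let $x_0\in\mathcal C$ be a maximum point. Near $x_0$ we have $U(r,\theta+t)\leq\tilde U(r,\theta)$, with equality at $x_0$. Both $u(r,\theta+t)$ and $\tilde u$ are solutions. By strong comparison, using Hopf's lemma if $x_0\in\partial B$, they coincide near $x_0$. Thus $\{\omega=t\}$ is open and closed in $\mathcal C$, and $\omega\equiv t$ in $\mathcal C$. But $\omega(r,\theta)\to0$ as $\theta\to\theta'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
1) \emph{$D$ does not change sign on $\partial B$.} Otherwise, by symmetry, $D(1,\theta_1)D(1,\theta_2)<0$ for some $0<\theta_1<\theta_2<\pi/2$. By Lemma \ref{lem:vertical}, a path in $\{D\neq0\}$ joins the boundary point $(1,\theta_1)$ to $\{x_1=0\}$ through $B$. We fold it by $x\mapsto(|x_1|,|x_2|)$, and push it slightly into $\{x_2>0\}$. Adding its mirror image, we get a curve from $(1,\theta_1)$ to $(1,\pi-\theta_1)$. This curve separates $(1,\theta_2)$ from $\{x_2\leq0\}$ in $\overline B$, and on it $D$ has the sign of $D(1,\theta_1)$. So the component of $\{D\neq0\}$ containing $(1,\theta_2)$ contradicts Lemma \ref{lem:horizontal}.

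\smallbreak
\noindent 2) \emph{$D$ vanishes on $\partial B$.} Put $q(\theta)=U(1,\theta)$. Multiplying \eqref{eq:main} by $\partial_1u$ and integrating gives $\int_0^{2\pi}q^2\cos\theta\,d\theta=0$. Equivalently,
\[
\int_0^{\pi/2}D(1,\theta)\,\big(q(\theta)-q(\pi-\theta)\big)\cos\theta\,d\theta=0 .
\]
By 1) and Lemma \ref{lem:strict}, $D=0$ on $\partial B$. In particular $U(1,0)=\tilde U(1,0)>0$.

\smallbreak
\noindent 3) \emph{$u=\tilde u$ near $e_1$.} By 2), the function $d=u-\tilde u$, extended by zero, belongs to $H^2(\R^2)$. Fix a small $a>0$ such that $U$ and $\tilde U$ are positive on $\overline B\cap\{x_1\geq1-2a\}$. By \eqref{eq:lip},
\begin{equation}\label{eq:d}
|\Delta d|\leq\frac{C|d|}{1-|x|}\qquad\text{in }B\cap\{x_1>1-2a\}.
\end{equation}
Let $\chi(x_1)$ be smooth, equal to $1$ for $x_1\geq1-a$ and to $0$ for $x_1\leq1-2a$. For $t>0$ let $z=e^{tx_1^2/2}\chi d$. Then
\[
e^{tx_1^2/2}\Delta(\chi d)=(\Delta z+t^2x_1^2z)-(2tx_1\partial_1z+tz).
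\]
In the squared $L^2$ norm of the right-hand side, the cross term equals $4t\|\partial_1z\|_2^2+4t^3\|x_1z\|_2^2$. Hardy's inequality in the variable $x_1$ gives $\|z/(1-|x|)\|_2\leq C\|\partial_1z\|_2$. Together with \eqref{eq:d}, this yields
\[
t\,\Big\|\frac z{1-|x|}\Big\|_2^2\leq C\Big\|\frac z{1-|x|}\Big\|_2^2+Ce^{t(1-a)^2},
\]
with $C$ independent of $t$. Letting $t\to\infty$, we get $d=0$ for $x_1>1-a$.

\smallbreak
\noindent 4) \emph{Conclusion.} Let $\Omega$ be the component of $\{u>0,\ \tilde u>0\}$ which contains $B\cap\{x_1>1-a\}$. By \eqref{eq:lip}, $d$ solves a linear equation with locally bounded potential in $\Omega$. By unique continuation, $d=0$ in $\Omega$. Hence $u=\tilde u=0$ on $B\cap\partial\Omega$, and Lemma \ref{lem:strict} forces $x_1=0$ there. So $\Omega\supset B^+$. This means that $u$ is odd in $x_1$ and positive in $B^+$, that is, $u=u_{odd}$. The last assertion follows from Theorem \ref{thm:fss}.
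\end{proof}

\end{document}
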